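\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Dim}{\operatorname{Dim}_\zeta}
\newcommand{\tl}[1]{\mathtt{#1}}
\newcommand{\ml}[1]{\overline{\mathtt{#1}}}
\newcommand{\upto}{\,..\,}

\begin{document}

\title{Short Proofs for the Strict Self-Assembly\\ of Discrete Sierpinski Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lathrop, Lutz, and Summers (2009) proved two theorems about strict
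self-assembly in the Tile Assembly Model. No finite tile system builds
exactly the standard discrete Sierpinski triangle, but a directed system of
51 tile types builds exactly a fibered triangle of the same dimension.

This paper gives short, self-contained proofs of both theorems. The
impossibility proof moves a single column of tiles. The main simplification
is in the positive theorem, whose original proof redescribes the fibered
triangle as a system of bars and then analyzes a counter running in each
bar. We instead follow the recursion that defines the shape. Each stage
displays a word of the form $0\cdots01$ on each of its four sides, and these
words suffice to assemble the next stage. The resulting system is directed
and has temperature 2, a one-tile seed, and 47 tile types.
\end{abstract}

\section{Introduction}

A fractal that assembles itself has little room in which to compute. All the
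information that shapes a distant part must travel there through the
structure already built, and that structure is sparse. Whether a given
fractal can be grown therefore depends on how much information its narrow
places can carry.

The usual setting for this question is the Tile Assembly Model of Winfree
\cite{Winf98} and Rothemund and Winfree \cite{RotWin00}, in which square
tiles with glues on their sides attach one by one to a seed. Winfree gave a
tile set that fills a quadrant and marks within it the standard discrete
Sierpinski triangle $\bS$, and Rothemund, Papadakis, and Winfree
\cite{RoPaWi04} produced this pattern with DNA. Lathrop, Lutz, and Summers
\cite{LLS09} asked for \emph{strict} self-assembly, where the tiles must
occupy the target set exactly. They proved that this is impossible for $\bS$
and possible for the \emph{fibered Sierpinski triangle} $\bT$, in which the
lines of $\bS$ are thickened logarithmically.

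Both theorems have since been extended. Patitz and Summers \cite{PatSum10}
proved impossibility for pinch-point fractals and adapted the construction
by bars and counters to other fibered fractals. Barth, Furcy, Summers, and
Totzke \cite{BFST14} proved impossibility for scaled tree fractals. Lutz and
Shutters \cite{LutShu10} and Kautz and Shutters \cite{KauShu13} strictly
assembled other approximations of fractals, and Becker, Hader, and Patitz
\cite{BHP25} showed that some exactly self-similar fractals strictly
self-assemble. Our aim is to prove the two original theorems more simply.

We prove the negative theorem in section 3, for every temperature and every
finite seed. The idea that a branch of a tree can be regrown wherever the
tile at its root recurs is due to Adleman et al.\ \cite{ACGHKMR02}. It
underlies the proofs in \cite{LLS09,PatSum10}, and
\cite[Lemmas 3.1 and 3.2]{LutShu10} applies it to straight branches. We only
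observe that one use of it, on one column, is enough, so that no lower bound
on tile complexity is needed.

The positive theorem is the harder one. Its proof in \cite{LLS09} first
characterizes $\bT$ as a union of bars whose positions and sizes are given
by the ruler function. It then verifies counters that pause for prescribed
numbers of rows and launch other counters at right angles, and it finishes
with the local determinism theorem of Soloveichik and Winfree
\cite{SolWin07}. We divide $\bT$ differently. In section 4, a \emph{block} is
three smaller blocks together with an L-shaped border one tile thick. In
section 5, each arm of this border just runs alongside a smaller block until
it reads a $1$, starts the next block, and runs alongside that one until it
reads another $1$. A single induction on blocks thus replaces the bar
characterization, the ruler function, and the analysis of counters and
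turns.

The tiles themselves owe much to \cite{LLS09}. Taken together, adjacent arms
still behave as a binary counter (cf.\ \cite{RotWin00,CGM04}), although the
proof never refers to its value, and we too obtain half of the tile set by
reflection. Giving tiles input and output sides is a standard device
\cite{SolWin07,DotPat09,Beck24}, and our proof of directedness is an
elementary variant of the local determinism argument. What is new is the
induction on blocks, with its boundary invariant and a tile set made to fit
it.

\section{Preliminaries}

\subsection{Notation and Terminology}

We write $(a\upto b,\,y)$ for the points $(a,y),(a+1,y),\ldots,(b,y)$ of
$\Z^2$, in this order, and we define $(x,\,a\upto b)$ likewise. Let
\[
V=\{(1,0),(0,1)\},\qquad L(n)=(0\upto n-1,\,0)\cup(0,\,0\upto n-1).
\]
Sums and scalar multiples of sets are taken pointwise. The \emph{mirror
image} $\overline{A}$ of a set $A\subseteq\Z^2$ is obtained by exchanging
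the coordinates, which exchanges north with east and south with west. The
\emph{grid graph} of $A$ joins every two points of $A$ at distance 1.

\subsection{The Tile Assembly Model}

A \emph{tile type} assigns a \emph{glue}, consisting of a color and a
strength in $\N$, to each side of a unit square. A \emph{configuration} is a
partial function from $\Z^2$ to tile types. If the facing glues of two
adjacent tiles are equal, the tiles \emph{bind} with the strength of that
glue, and otherwise they bind with strength 0. A configuration is
$\tau$-\emph{stable} if every partition of its domain into two nonempty parts
is crossed by bonds of total strength at least $\tau$.

A \emph{tile assembly system} (TAS) is a triple $(T,\sigma,\tau)$ consisting
of a finite set $T$ of tile types, a finite, nonempty, $\tau$-stable
\emph{seed} configuration $\sigma$, and a \emph{temperature} $\tau\in\N$. A
tile of a type in $T$ may \emph{attach} at an empty point if it binds to its
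neighbors there with total strength at least $\tau$. A \emph{producible
assembly} is the result of a finite or infinite sequence of attachments
starting from $\sigma$, and it is \emph{terminal} if nothing can attach to
it. Producible assemblies are $\tau$-stable. Every finite one extends to a
terminal one: keep attaching a tile as near to the origin as possible.

\begin{definition}
A set $A\subseteq\Z^2$ \emph{strictly self-assembles} in a TAS if every
terminal assembly has domain $A$. A TAS is \emph{directed} if it has exactly
one terminal assembly.
\end{definition}

\subsection{Zeta-Dimension}

Let $A_{\le r}$ be the set of $(x,y)\in A$ with $|x|+|y|\le r$. The
\emph{zeta-dimension} \cite{ZD} of $A\subseteq\Z^2$ is
\[
\Dim(A)=\limsup_{r\to\infty}\frac{\log|A_{\le r}|}{\log r}.
\]

\subsection{The Standard Discrete Sierpinski Triangle $\bS$}

The set $\bS$ is the union of the stages
\[
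S_0=\{(0,0)\},\qquad S_{i+1}=S_i\cup(S_i+2^iV).
\]
By induction, $S_i$ contains $L(2^i)$ and lies in the triangle $x,y\ge0$,
$x+y<2^i$. Hence the three copies of $S_i$ in $S_{i+1}$ are disjoint and are
joined by exactly two grid edges, one on each axis. Also, $S_{i+1}$ omits
$(2^i,2^i)$, and every point added later has a coordinate of at least
$2^{i+1}$. This gives the following.

\begin{observation}\label{obs:tree}
The grid graphs of all the $S_i$, and hence that of $\bS$, are trees. No
point $(2^i,2^i)$ belongs to $\bS$.
\end{observation}

Since $\bS_{\le 2^i-1}=S_i$ has $3^i$ points, $\Dim(\bS)=\log_2 3$.

\section{Impossibility of Strict Self-Assembly of $\bS$}

\begin{theorem}[Lathrop, Lutz, and Summers \cite{LLS09}]
There is no TAS in which $\bS$ strictly self-assembles.
\end{theorem}

\begin{proof}
Suppose that $(T,\sigma,\tau)$ is such a TAS, and let $\alpha$ be a terminal
assembly. Since $\alpha$ is $\tau$-stable and the grid graph of $\bS$ is a
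tree, any two adjacent tiles of $\alpha$ bind with strength at least $\tau$.
Since $T$ and $\sigma$ are finite, there are $j<k$ such that
\[
\dom\sigma\subseteq S_j\qquad\text{and}\qquad\alpha(2^j,0)=\alpha(2^k,0).
\]
Starting from $\sigma$, grow the restriction of $\alpha$ to the connected
set $S_j\cup\{(2^j,0)\}$. The column above $(2^j,0)$ is then empty, while
the column $(2^k,\,0\upto 2^k-1)$ lies in $\bS$. So, for $y=1,\ldots,2^j$ in
turn, we can attach a tile of type $\alpha(2^k,y)$ at $(2^j,y)$. The result
extends to a terminal assembly with a tile at $(2^j,2^j)\notin\bS$, a
contradiction.
\end{proof}

\section{The Fibered Sierpinski Triangle $\bT$}

In this section we recall the definition of $\bT$ and restate it in terms of
blocks. Let $n_k=3\cdot2^k-1$, so that $n_{k+1}=2n_k+1$ and $n_k\ge k+2$. (In
\cite{LLS09}, $n_{i+1}$ is called $l(i)$.) The stages $T_i$ and fibers $F_i$
are given by
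\begin{align*}
T_0&=S_2, & T_{i+1}&=T_i\cup\bigl((T_i\cup F_i)+n_{i+1}V\bigr),\\
F_0&=L(5)-(1,1), & F_{i+1}&=F_i\cup\bigl(L(n_{i+2})-(i+2,i+2)\bigr),
\end{align*}
and $\bT=\bigcup_{i\ge0}T_i$.

\begin{definition}
The \emph{blocks} are the sets $P_0=L(2)$ and
\begin{equation}
P_{k+1}=L(2n_k+1)\cup\bigl(P_k+\{(1,1),\,(1,n_k+1),\,(n_k+1,1)\}\bigr).
\tag{4.1}
\end{equation}
We call the three copies of $P_k$ in (4.1) the \emph{first}, \emph{upper},
and \emph{right} copies, respectively. The \emph{corner} of a translate
$P_k+p$ is the point $p$.
\end{definition}

By induction, $P_k=\overline{P_k}\subseteq[0,n_k)^2$. In particular, the four
pieces in (4.1) are disjoint.

\begin{lemma}\label{lem:blocks}
For $k\ge1$, let $Y_k=P_k+(-k,\,n_k-k)$. Then $\bT$ is the disjoint union of
$S_2,Y_1,\overline{Y_1},Y_2,\overline{Y_2},\ldots$.
\end{lemma}

\begin{proof}
The set $(T_i\cup F_i)+(i+1,i+1)$ equals $P_1$ when $i=0$, and the
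recursions for $T_i$ and $F_i$ say that it obeys (4.1). It therefore equals
$P_{i+1}$ for every $i$, whence
$T_{i+1}=T_i\cup Y_{i+1}\cup\overline{Y_{i+1}}$. For disjointness, note that
$Y_k$ lies in the half-plane $x<y$ and occupies the rows
$n_k-k\le y<n_{k+1}-(k+1)$. These ranges are consecutive and begin at $y=4$,
just above $S_2$.
\end{proof}

\begin{corollary}[\cite{LLS09}]
$\Dim(\bT)=\Dim(\bS)$.
\end{corollary}

\begin{proof}
By (4.1), $|P_{k+1}|=3|P_k|+\Theta(2^k)$, so $|P_k|=\Theta(3^k)$. All points
of $Y_k$ are at distance $\Theta(2^k)$ from the origin. Hence
$|\bT_{\le r}|=\Theta(r^{\log_2 3})$.
\end{proof}

\section{Strict Self-Assembly of $\bT$}

We list the tile types in subsection 5.1. Subsections 5.2 and 5.3 give one
order of attachments that tiles $\bT$, and subsection 5.4 shows that the
system has no other terminal assembly. The temperature is 2 throughout.

\subsection{The Tile Types}

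A \emph{label} is a bit or a letter. Bits and lower-case letters have
strength 1, and capital letters have strength 2. Each side of a tile is an
\emph{input} with a label, an \emph{output} with a label, or blank with
strength 0. The color of a labeled side is its label together with an arrow,
which points into the tile on an input and out of the tile on an output.
Thus a bond always joins an output to an input with the same label.

\begin{construction}
The TAS $\mathcal{T}$ has the 23 tile types of Table~\ref{tab:tiles}, the
mirror image $\overline{t}$ of each such type $t$, and a seed type that has
no inputs and outputs $\tl{I_1}$ to the north and to the east. This makes 47
types. The seed is one tile of the seed type at the origin.
\end{construction}

\begin{table}[ht]
\[
\begin{array}{c|ll|ccc}
 & \multicolumn{2}{c|}{\text{inputs}} & \multicolumn{3}{c}{\text{outputs}}\\
\text{type} & \text{letter} & \text{bit} & \text{north} & \text{east} & \text{west}\\
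\hline
\tl{g0} & \tl{g}\text{ from west} & 0\text{ from south} & \tl{A} & \tl{f} & \\
\tl{g1} & \tl{g}\text{ from west} & 1\text{ from south} & \tl{K} & \tl{K} & \\
\tl{K}  & \tl{K}\text{ from south} & & 1 & & 1\\
\tl{f0} & \tl{f}\text{ from west} & 0\text{ from south} & 0 & \tl{f} & \\
\tl{f1} & \tl{f}\text{ from west} & 1\text{ from south} & 1 & \tl{a} & \\
\hline
Q       & Q\text{ from south} & & q & \tl{g} & 0\\
q\tl{0} & q\text{ from south} & 0\text{ from east} & q & & 0\\
\tl{a1} & \tl{a}\text{ from south} & 1\text{ from east} & \tl{B} & & 0\\
\tl{b1} & \tl{b}\text{ from south} & 1\text{ from east} & 0 & & 1\\
\tl{c1} & \tl{c}\text{ from south} & 1\text{ from east} & \tl{D} & & 0\\
\tl{d1} & \tl{d}\text{ from south} & 1\text{ from east} & \tl{X} & & 1\\
\hline
\tl{X}  & \tl{X}\text{ from south} & & 0 & \tl{f} & \tl{Z}\\
\tl{Z}  & \tl{Z}\text{ from east} & & \tl{C} & & \\
\hline
\tl{I_1} & \tl{I_1}\text{ from south} & & \tl{I_2} & & \\
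\tl{I_2} & \tl{I_2}\text{ from south} & & \tl{I_3} & \tl{K} & \\
\tl{I_3} & \tl{I_3}\text{ from south} & & \tl{I_4} & & \\
\tl{I_4} & \tl{I_4}\text{ from south} & & 1 & \tl{a} & \tl{Z}
\end{array}
\]
\caption{The tile types, each named by its inputs. The pair $(Q,q)$ ranges
over $(\tl{A},\tl{a})$, $(\tl{B},\tl{b})$, $(\tl{C},\tl{c})$, and
$(\tl{D},\tl{d})$. Sides not listed are blank.}
\label{tab:tiles}
\end{table}

Informally, $\tl{g}$ starts a block, and $\tl{a}$ and $\tl{b}$ travel along
the first and second halves of an arm of its border. The letters $\tl{c}$
and $\tl{d}$ take their place on the outer edge of $\bT$, where a larger
block has to follow.

A point is \emph{offered} a label from the south if its southern neighbor
outputs that label to the north, and similarly for the other directions. The
inputs of every non-seed type have total strength 2, so a tile can attach at
any empty point that is offered its inputs. An output is \emph{used} if it
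faces a matching input. We will arrange for every letter output to be used.
Bits may remain unused.

\subsection{Self-Assembly of the Blocks}

\begin{definition}
Consider a translate of $P_k$ in a configuration. Take its corner as the
origin, and let $n=n_k$.
\begin{enumerate}
\item The translate is \emph{primed} if it is empty, $(0,0)$ is offered
$\tl{g}$ from the west, and $(0\upto k,\,0)$ is offered the word $0^k1$ from
the south.
\item The translate is \emph{finished} if it is fully tiled and outputs a
word of the form $0\cdots01$ (possibly just $1$) in each of the following
four places.
\[
\begin{array}{ll@{\qquad}ll}
\text{west from} & (0,\,1\upto n-1), & \text{north from} & (0\upto k,\,n-1),\\
\text{south from} & (k+1\upto n-1,\,0), & \text{east from} & (n-1,\,0\upto k).
\end{array}
\]
\end{enumerate}
\end{definition}

The next lemma is the heart of the proof. Figure~\ref{fig:block} shows the
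case $k=2$.

\begin{lemma}\label{lem:main}
A primed translate of $P_k$ can be finished by attaching tiles only within
it, in such a way that the offered $\tl{g}$ and all letters output by the new
tiles are used.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$, attach $\tl{g1}$ at $(0,0)$, $\tl{K}$ at
$(0,1)$, and $\ml{K}$ at $(1,0)$. All four words are then $1$.

Assume the lemma for $k$. Its mirror image also holds, because the tile set
and $P_k$ are symmetric. Let $n=n_k$, and consider a primed $P_{k+1}$ with
its corner at the origin.

\emph{Step 1: the corner.} The points $(0\upto k+1,\,0)$ are offered
$0^{k+1}1$. Attach there $\tl{g0}$, then $k$ tiles $\tl{f0}$, and then
$\tl{f1}$. Attach $\tl{A}$ at $(0,1)$. Now
\begin{equation}
\begin{gathered}
\text{the first copy of $P_k$ is primed, $(0,2)$ is offered $\tl{a}$ from the south,}\\
\text{and $(k+2,0)$ is offered $\tl{a}$ from the west.}
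\end{gathered}
\tag{5.1}
\end{equation}

\emph{Step 2: the first copy.} Finish it by the induction hypothesis. It
then offers a word $0\cdots01$
\[
\begin{array}{l@{\qquad}l}
\text{to }(0,\,2\upto n)\text{ from the east,} &
\text{to }(1\upto k+1,\,n+1)\text{ from the south,}\\
\text{to }(k+2\upto n,\,0)\text{ from the north,} &
\text{to }(n+1,\,1\upto k+1)\text{ from the west.}
\end{array}
\]

\emph{Step 3: the vertical arm and the upper copy.} Attach
$\tl{a0},\ldots,\tl{a0},\tl{a1}$ at $(0,\,2\upto n)$ and $\tl{B}$ at
$(0,n+1)$. The last tile offers $\tl{g}$ to $(1,n+1)$ from the west, so the
upper copy is primed. Finish it. It offers $0\cdots01$ to
$(0,\,n+2\upto 2n)$ from the east. Attach $\tl{b0},\ldots,\tl{b0},\tl{b1}$
there.

\emph{Step 4: the horizontal arm and the right copy.} Attach
$\ml{a0},\ldots,\ml{a0},\ml{a1}$ at $(k+2\upto n,\,0)$ and $\ml{B}$ at
$(n+1,0)$. The last tile offers $\tl{g}$ to $(n+1,1)$ from the south, so the
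mirror image of the induction hypothesis tiles the right copy. This copy
offers $0\cdots01$ to $(n+2\upto 2n,\,0)$ from the north. Attach
$\ml{b0},\ldots,\ml{b0},\ml{b1}$ there.

By (4.1), we have tiled exactly $P_{k+1}$. Each $\tl{g}$ output by the border
is used by one of the three copies, and each other letter output by the
border is used by the next tile of the border. The letters output within the
copies are used by the induction hypothesis.

It remains to read the four words. The tiles at $(0,\,1\upto 2n)$ output $0$
to the west, except for the final $\tl{b1}$, which outputs $1$. In the same
way, $(k+2\upto 2n,\,0)$ outputs $0\cdots01$ to the south. The north word is
the $0$ output by $\tl{b1}$, followed by the north word $0^k1$ of the upper
copy. The east word is the $0$ output by $\ml{b1}$, followed by the east word
$0^k1$ of the right copy. So $P_{k+1}$ is finished.
\end{proof}

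\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc|ccccc}
\tl{b1}&\tl{b1}&\tl{K}&&&&&&&&\\
\tl{b0}&\tl{B}&\tl{g1}&\ml{K}&&&&&&&\\
\tl{b0}&\tl{a1}&\tl{K}&&\tl{K}&&&&&&\\
\tl{b0}&\tl{A}&\tl{g1}&\ml{K}&\ml{g1}&\ml{K}&&&&&\\
\tl{B}&\tl{g0}&\tl{f1}&\ml{a1}&\ml{B}&\ml{b1}&&&&&\\
\cline{2-11}
\tl{a1}&\tl{b1}&\tl{K}&&&&\tl{b1}&\tl{K}&&&\\
\tl{a0}&\tl{B}&\tl{g1}&\ml{K}&&&\tl{B}&\tl{g1}&\ml{K}&&\\
\tl{a0}&\tl{a1}&\tl{K}&&\tl{K}&&\tl{a1}&\tl{K}&&\tl{K}&\\
\tl{a0}&\tl{A}&\tl{g1}&\ml{K}&\ml{g1}&\ml{K}&\ml{f1}&\ml{g1}&\ml{K}&\ml{g1}&\ml{K}\\
\tl{A}&\tl{g0}&\tl{f1}&\ml{a1}&\ml{B}&\ml{b1}&\ml{g0}&\ml{A}&\ml{a1}&\ml{B}&\ml{b1}\\
\cline{2-11}
\multicolumn{1}{c}{\tl{g0}}&\tl{f0}&\tl{f1}&\ml{a0}&\ml{a0}&\multicolumn{1}{c}{\ml{a1}}&\ml{B}&\ml{b0}&\ml{b0}&\ml{b0}&\ml{b1}
\end{array}
\]
\caption{A finished $P_2$. The lines separate the border and the three
copies of $P_1$.}
\label{fig:block}
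\end{figure}

\subsection{Self-Assembly along the Axes}

The blocks $Y_k$ are tiled by the same steps, with a different start.

\begin{lemma}\label{lem:axes}
$\mathcal{T}$ has a producible assembly with domain $\bT$ in which every
letter output is used.
\end{lemma}

\begin{proof}
Attach $\tl{I_1},\tl{I_2},\tl{I_3}$ at $(0,\,1\upto3)$ and $\ml{K}$ at
$(1,2)$, and make the mirror images of these attachments. This tiles $S_2$.
The only unused letters are the $\tl{I_4}$ offered to $(0,4)$ and its mirror
image.

We now tile $Y_1,\overline{Y_1},Y_2,\overline{Y_2},\ldots$ in this order. By
Lemma~\ref{lem:blocks}, each is empty when its turn comes, and by symmetry it
suffices to treat the $Y_k$. We maintain the following invariant. When $Y_k$
has just been tiled, the first $k+1$ tiles of its top row output
$\tl{X}0^{k-1}1$ to the north, and this $\tl{X}$ is the only unused letter
output by $Y_k$.

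Let $k\ge0$, and take the corner of $Y_{k+1}$ as the origin. If $k=0$, then
$(1,0)$ is the point that is offered $\tl{I_4}$, and we attach $\tl{I_4}$
there. If $k\ge1$, then $Y_{k+1}$ begins just above $Y_k$ and one column
farther west, so $(1\upto k+1,\,0)$ is offered $\tl{X}0^{k-1}1$. We attach
there $\tl{X}$, then $k-1$ tiles $\tl{f0}$, and then $\tl{f1}$. In both cases
the pending letter is now used, and the row $(1\upto k+1,\,0)$ outputs $0^k1$
to the north, $\tl{a}$ to the east, and $\tl{Z}$ to the west.

Attach $\tl{Z}$ at $(0,0)$ and $\tl{C}$ at $(0,1)$. This gives (5.1), except
that $(0,2)$ is offered $\tl{c}$ instead of $\tl{a}$. Carry out Steps 2--4,
replacing $\tl{a},\tl{B},\tl{b}$ by $\tl{c},\tl{D},\tl{d}$ on the vertical
arm. This arm now ends in $\tl{d1}$, which outputs $\tl{X}$ to the north
where $\tl{b1}$ would output $0$. So $Y_{k+1}$ is tiled, its north word is
$\tl{X}0^k1$, and all its other letters are used. This restores the
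invariant.

The result of all these attachments has domain $\bT$ by
Lemma~\ref{lem:blocks}, and each pending letter is used by the following
block.
\end{proof}

\subsection{Proof of Correctness}

We need one more property of the tile set. In Table~\ref{tab:tiles}, each
letter is an input on only one side, and reflection moves every side. The
following can therefore be read from the table.

\begin{observation}\label{obs:inputs}
Every non-seed type has exactly one letter input. If this letter is a
capital, then the letter and its side determine the type. Otherwise they
determine the side of the bit input, and together with that bit they
determine the type.
\end{observation}

\begin{theorem}[cf.\ Lathrop, Lutz, and Summers \cite{LLS09}]
$\bT$ strictly self-assembles in $\mathcal{T}$, which is a directed TAS with
temperature 2, a one-tile seed at the origin, and 47 tile types.
\end{theorem}

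\begin{proof}
Let $\alpha$ be the assembly of Lemma~\ref{lem:axes}. We show that it is the
only terminal assembly.

First, in any sequence of attachments from the seed, each tile binds on all
of its inputs when it attaches. Indeed, if this has held so far, then no
input faces an empty point. The next tile can then bind only on its own
inputs, and it needs all of them to reach strength 2. In particular, it is
not of the seed type.

Next, every producible assembly is a restriction of $\alpha$. By induction,
it suffices to consider a tile $t$ that attaches at a point $p$ to a finite
producible restriction $\beta$ of $\alpha$. The letter input of $t$ is output
by a tile of $\beta$. This output is used in $\alpha$, so $\alpha$ has a tile
at $p$ with the same letter input on the same side. If the letter is
lower-case, then $t$ and $\alpha(p)$ also take their bits from the same
neighbor, on which $\beta$ and $\alpha$ agree. In either case,
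$t=\alpha(p)$ by Observation~\ref{obs:inputs}.

A tile that could attach to $\alpha$ could already attach at some finite
stage of the construction of $\alpha$, contrary to the previous paragraph. So
$\alpha$ is terminal. Any other producible assembly is a proper restriction
of $\alpha$. It is not terminal, because the earliest tile that it lacks in
the construction of $\alpha$ can attach to it.
\end{proof}

\end{document}
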